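\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ind}{\mathcal I}
\newcommand{\LL}{{\rm L}}
\newcommand{\CL}{C^\infty_{\rm L}(\overline\Omega)}
\newcommand{\CLs}{C^\infty_{{\rm L}^*}(\overline\Omega)}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Compositions in nonharmonic analysis]
{A short proof of the composition formula in nonharmonic analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof, including the remainder estimate, of the
composition formula in the calculus that Ruzhansky and Tokmagambetov associate
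with a boundary value problem. No kernels, convolutions or frequency
decompositions are used. The formula is false in the generality in which it
was stated. We prove it under two further assumptions on the model problem,
verify them in examples, and show that neither can be deleted. We also
correct the accompanying a-priori estimate for quasi-periodic problems with
constant coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this note we are concerned with the global calculus of Ruzhansky and
Tokmagambetov \cite{RT16}, in which the eigenfunctions of a boundary value
problem $\LL$ take the place of exponentials. Its central result, on which
the parametrices and a-priori estimates of \cite{RT16} rest, is the
composition formula \cite[Theorem 10.10]{RT16}:
\begin{equation}\label{EQ:formula}
\sigma_{AB}(x,\xi)\sim\sum_{\alpha}\frac1{\alpha!}\,
\Delta_{(x)}^\alpha\sigma_A(x,\xi)\,D^{(\alpha)}\sigma_B(x,\xi).
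\end{equation}

Such formulae were obtained by Ruzhansky and Turunen on the torus
\cite{RTu10} and on compact Lie groups \cite{RTu13}. For the
$(\rho,\delta)$-classes on compact Lie groups see Fischer \cite{Fi}, who uses
kernel estimates and a dyadic decomposition. These proofs rely on the group
structure. The derivation in \cite{RT16} passes through a Schwartz kernel
theorem, an $\LL$-convolution and a distributional kernel in three variables,
and it omits the estimate of the remainder. It was adapted to eigenfunctions
with zeros in \cite{RT17}, and the formula is applied in \cite{CKRT}.
We know of no earlier proof of the remainder estimate in this setting.

Our proof occupies about a page. We expand the remainder in eigenfunctions and
move a power of $\LL$ across one inner product. The ingredients are classical.
Computing a symbol by applying the operator to an oscillating function goes
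back to H\"ormander \cite{Ho}, and the Taylor expansion of the right factor
is the starting point of \cite{RTu13,RT16}. Integrating by parts, and
expanding to a higher order to recover a fixed loss, are standard devices.

One qualification is unavoidable: \emph{as printed,
\cite[Theorem 10.10]{RT16} is false}, already for $-i\,d/dx$ with periodic
boundary conditions. We therefore prove a corrected statement. The hypotheses
on $A$ and $B$, the range $0\le\delta<\rho\le1$ of the calculus, and the
conclusion are unchanged, and $\LL$ need not be self-adjoint or elliptic. What
we add are Assumptions \ref{AS:T} and \ref{AS:L} below, which do not involve
$A$ or $B$. Neither can be deleted, but we do not claim that they are the
weakest possible.

\medskip
We now fix the setting, following \cite{RT16}. Let $\LL$ be a differential
operator of order $m$ with smooth coefficients in a bounded open set
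$\Omega\subset\mathbb R^n$, subject to linear boundary conditions. Let
$\LL^*$ be its formal adjoint with the conjugate conditions. The test
functions form the Fr\'echet space $\CL=\bigcap_k{\rm Dom}(\LL^k)$ with
seminorms $\|\LL^kf\|_{L^2}$, and similarly for $\LL^*$. We have
$$(\LL f,g)_{L^2}=(f,\LL^*g)_{L^2},\qquad f\in\CL,\ g\in\CLs.$$
As the notation and the pointwise formulae of \cite{RT16} presuppose, test
functions are taken to be smooth in $\Omega$ and continuous on
$\overline\Omega$.

The eigenfunctions, $\LL u_\xi=\lambda_\xi u_\xi$ and
$\LL^*v_\xi=\overline{\lambda_\xi}v_\xi$ for $\xi\in\ind$, form biorthogonal
bases of $L^2(\Omega)$ with bounded norms. We write
$$\widehat f(\xi)=(f,v_\xi)_{L^2},\qquad
\jp\xi=(1+|\lambda_\xi|^2)^{\frac1{2m}},$$
and $s_0\ge0$ is a number with $\sum_\xi\jp\xi^{-s_0}<\infty$. The $u_\xi$
have no zeros on $\overline\Omega$, and for some $\nu\ge0$,
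\begin{equation}\label{EQ:WZ}
C^{-1}\jp\xi^{-\nu}\le|u_\xi(x)|\le C\jp\xi^{\nu}.
\end{equation}
The lower bound is the WZ-condition of \cite{RT16}. The upper bound is
automatic, since the inclusion $\CL\subset C(\overline\Omega)$ is continuous
by the closed graph theorem.

Fix a \emph{strongly admissible} collection
$q=(q_1,\dots,q_l)$ in $C^\infty(\Omega\times\Omega)$. This means that
multiplication by each $q_j(x,\cdot)$ is continuous on $\CL$, that $q$
vanishes exactly on the diagonal, and that $\nabla_yq$ has rank $n$ there. Put
$q_x^\alpha=\prod_jq_j(x,\cdot)^{\alpha_j}$. The Taylor coefficients
$D^{(\alpha)}$ are differential operators of order at most $|\alpha|$ such
that, for every smooth $g$ and every $M\ge1$,
\begin{equation}\label{EQ:Taylor}
g-\sum_{|\alpha|<M}\frac1{\alpha!}D^{(\alpha)}g(x)\,q_x^\alpha
\quad\text{vanishes to order $M$ at $x$.}
\end{equation}
If they are not unique, we fix a choice. We use the norms
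$$|g|_k=\max_{|\beta|\le k}\sup_\Omega|D^{(\beta)}g|.$$

The expansion \eqref{EQ:Taylor} is local, while in \cite{RT16} it is inserted
into integrals over all of $\Omega$. Our first assumption is that Taylor's
formula does hold globally and respects the boundary conditions.

\begin{assump}\label{AS:T}
Let $g\in C^\infty(\Omega)$ and $\xi\in\ind$ satisfy $gu_\xi\in\CL$ and
$|g|_k<\infty$ for all $k$. Then for all $x\in\Omega$ and $M\ge1$ we can write
\begin{equation}\label{EQ:T}
g=\sum_{|\alpha|<M}\frac1{\alpha!}D^{(\alpha)}g(x)\,q_x^\alpha
+\sum_{|\alpha|=M}q_x^\alpha g_\alpha\quad\text{in }\Omega,
\end{equation}
where $g_\alpha u_\xi\in\CL$, $\overline{g_\alpha}v_\eta\in\CLs$ for all
$\eta$, and $|g_\alpha|_k\le C_{Mk}|g|_{M+k}$ with constants independent of
$g$, $x$ and $\xi$.
\end{assump}

Next, define differential operators $\LL_{k\beta}$, of order at most
$mk-|\beta|$, by
$$\LL_{k\beta}f(y)=\big[(\LL^*)^k(\overline{q_y^\beta}f)\big](y),
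\qquad|\beta|\le mk.$$
Since $(\LL^*)^k$ has order at most $mk$, property \eqref{EQ:Taylor} at the
point $y$, with $M=mk+1$, gives the Leibniz formula
\begin{equation}\label{EQ:Leibniz}
(\LL^*)^k(\overline gf)=\sum_{|\beta|\le mk}\frac1{\beta!}\,
\overline{D^{(\beta)}g}\;\LL_{k\beta}f .
\end{equation}

\begin{assump}\label{AS:L}
For the value of $\delta$ under consideration, and for all $k\ge1$,
$|\beta|\le mk$ and $\eta\in\ind$, we have
$$\|\LL_{k\beta}v_\eta\|_{L^2}\le C_k\jp\eta^{mk-\delta|\beta|}.$$
\end{assump}

In the notation of \cite{RT16}, with $\widetilde q=\overline q$, we have
$\LL_{k\beta}v_\eta=v_\eta\widetilde\Delta^\beta\overline{\lambda_\eta^k}$.
So Assumption \ref{AS:L} holds whenever the powers $(\LL^*)^k$ belong to
their own classes $\widetilde\Psi^{mk}_{\rho,\delta}$ with $\rho>\delta$.
For $\delta=0$ any polynomial bound is enough, see Remark \ref{REM:zero}.

\medskip
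The remaining sections are arranged as follows.
\begin{itemize}
\item Section \ref{SEC:ex}: we verify the two assumptions in examples.
\item Section \ref{SEC:comp}: we prove the composition formula. This section
does not depend on Section \ref{SEC:ex}.
\item Section \ref{SEC:counter}: we show that neither assumption can be
deleted.
\item Section \ref{SEC:apriori}: we show that the a-priori estimate of
\cite{RT16} also fails as printed, and determine when it holds for
quasi-periodic problems with constant coefficients.
\end{itemize}

\section{Examples of model problems and admissible collections}
\label{SEC:ex}

We begin with quasi-periodic boundary conditions, which include
\cite[Examples 2.1 and 2.5]{RT16}. Here $\Omega=(0,1)^n$ and
\begin{equation}\label{EQ:qp}
\CL=h^xC^\infty(\mathbb T^n),\qquad\CLs=h^{-x}C^\infty(\mathbb T^n),
\end{equation}
where $h^x=h_1^{x_1}\cdots h_n^{x_n}$ with $h_j>0$. The standard collection is
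\begin{equation}\label{EQ:q}
q_j(x,y)=e^{2\pi i(y_j-x_j)}-1,\qquad j=1,\dots,n.
\end{equation}

\begin{prop}\label{PR:torus}
Let \eqref{EQ:qp} hold, and let $\LL$ and the $D^{(\alpha)}$ have smooth
periodic coefficients. Suppose that $q$ is smooth on
$\mathbb T^n\times\mathbb T^n$ and satisfies the conditions on zeros and rank
there, as \eqref{EQ:q} does. Then Assumption \ref{AS:T} holds, and each
$\|\LL_{k\beta}v_\eta\|_{L^2}$ grows at most polynomially in $\jp\eta$. If
$\LL$ is elliptic on $\mathbb T^n$, then Assumption \ref{AS:L} holds for all
$\delta\le1$.
\end{prop}

\begin{proof}
By \eqref{EQ:Taylor} and compactness, $|\cdot|_k$ is equivalent to the norm
of $C^k(\mathbb T^n)$. If $gu_\xi\in\CL$, then $g\in C^\infty(\mathbb T^n)$.
Let $r$ be the function in \eqref{EQ:Taylor}, so that
$|r|_{M+k}\le C|g|_{M+k}$.

There is $\varepsilon>0$ such that $q(x,y)=J(x,y)(y-x)$ for
$|y-x|\le2\varepsilon$, with a smooth matrix $J$ of rank $n$. In this region
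we substitute $y-x=(J^*J)^{-1}J^*q$ into the factors $(y-x)^\gamma$ of
$$r(y)=\sum_{|\gamma|=M}(y-x)^\gamma\,\frac M{\gamma!}
\int_0^1(1-t)^{M-1}\partial^\gamma r(x+t(y-x))\,dt.$$
At distance at least $\varepsilon$ from $x$ on the torus, $|q|$ is bounded
below, and we expand $r=r|q|^{-2M}(\sum_jq_j\overline{q_j})^M$. Gluing with a
fixed cut-off in $y-x$ gives $r=\sum_{|\alpha|=M}q_x^\alpha g_\alpha$ with
$g_\alpha\in C^\infty(\mathbb T^n)$ and $|g_\alpha|_k\le C|g|_{M+k}$. This is
Assumption \ref{AS:T}.

The coefficients of $\LL_{k\beta}$ are bounded, so
$\|\LL_{k\beta}v_\eta\|_{L^2}\le C\|v_\eta\|_{H^{mk-|\beta|}}$. The last norm
grows at most polynomially, by the closed graph theorem. If $\LL$ is elliptic,
the classical estimate
$\|f\|_{H^{mk}}\le C(\|(\LL^*)^kf\|_{L^2}+\|f\|_{L^2})$ and interpolation give
$\|v_\eta\|_{H^j}\le C_j\jp\eta^j$, and Assumption \ref{AS:L} follows.
\end{proof}

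\begin{example}
Assumption \ref{AS:L} does not force ellipticity. Take the heat operator
$\LL=\partial_1-\partial_2^2$ on $\mathbb T^2$, with \eqref{EQ:q}. Then
$\LL_{k\beta}v_\eta/v_\eta$ is the backward difference of order $\beta$ of
$\overline{\lambda_\eta^k}$. If $\eta_1,\eta_2$ are given weights $2,1$, this
is a polynomial of weighted degree at most $2k-|\beta|$. Hence it is
$O(\jp\eta^{2k-|\beta|})$, and both assumptions hold for all $\delta\le1$.
\end{example}

\begin{example}
Periodicity is not needed either. Suppose that our problem is an ordinary
differential operator on $[0,1]$ with smooth coefficients, non-vanishing
leading coefficient and separated boundary conditions. One such problem,
studied in \cite{KBZ}, is $-d^2/dx^2$ with $f'=if$ at both ends. Its
eigenfunctions are $e^{ix}$ and $\cos\pi jx+\frac i{\pi j}\sin\pi jx$, $j\ge1$.

Take $q(x,y)=\phi(y)-\phi(x)$, where $\phi'>0$ on $(0,1)$ and $\phi'$ vanishes
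to infinite order at both ends. The functions with all $|g|_k$ finite are
$g=G\circ\phi$ with $G\in C^\infty[\phi(0),\phi(1)]$, and
$D^{(\beta)}g=G^{(\beta)}\circ\phi$. All their derivatives vanish at both ends,
so multiplication by them preserves $\CL$ and $\CLs$. Thus Assumption
\ref{AS:T} is the usual Taylor formula for $G$. Assumption \ref{AS:L} follows
as in the elliptic case of Proposition \ref{PR:torus}.
\end{example}

\section{Difference operators and the composition formula}
\label{SEC:comp}

Since $\widehat{\LL^kf}(\eta)=\lambda_\eta^k\widehat f(\eta)$, the series
$f=\sum_\eta\widehat f(\eta)u_\eta$ of a test function converges in $\CL$.
Hence a continuous linear operator $A$ on $\CL$ satisfies
$$Af(x)=\sum_{\eta\in\ind}u_\eta(x)\sigma_A(x,\eta)\widehat f(\eta),
\qquad\text{where }\ \sigma_A(x,\eta)=\frac{Au_\eta(x)}{u_\eta(x)}$$
is its $\LL$-symbol. The differences of \cite[Definition 10.2]{RT16} are
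therefore
\begin{equation}\label{EQ:diff}
\begin{split}
\Delta^\alpha_{(x)}\sigma_A(x,\xi)
&:=\frac1{u_\xi(x)}\sum_{\eta\in\ind}u_\eta(x)\sigma_A(x,\eta)
\widehat{q_x^\alpha u_\xi}(\eta)\\
&=\frac{A(q_x^\alpha u_\xi)(x)}{u_\xi(x)}.
\end{split}
\end{equation}
As in \cite[Definition 10.3]{RT16}, symbol estimates are required uniformly in
$x\in\Omega$, and are read on $\partial\Omega$ by passing to the limit.

\begin{theorem}[Composition formula]\label{TH:main}
Let $0\le\delta<\rho\le1$, let $m_1,m_2\in\mathbb R$, and let Assumptions
\ref{AS:T} and \ref{AS:L} hold. Suppose that $A$ and $B$ are continuous linear
operators on $\CL$ such that, for all $\alpha$ and $\beta$,
$$|\Delta_{(x)}^\alpha\sigma_A(x,\xi)|\le C_\alpha\jp\xi^{m_1-\rho|\alpha|},
\qquad|D^{(\beta)}\sigma_B(x,\xi)|\le C_\beta\jp\xi^{m_2+\delta|\beta|}.$$
Then for every $N\in\mathbb N$ the remainder
$$R_N=\sigma_{AB}-\sum_{|\alpha|<N}\frac1{\alpha!}\,
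(\Delta_{(x)}^\alpha\sigma_A)\,D^{(\alpha)}\sigma_B$$
satisfies, uniformly in $x$ and $\xi$,
\begin{equation}\label{EQ:main}
|R_N(x,\xi)|\le C_N\jp\xi^{m_1+m_2-(\rho-\delta)N}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $x$, $\xi$ and a large integer $M$. No constant below depends on $x$,
$\xi$ or $\eta$. The function $g=\sigma_B(\cdot,\xi)$ satisfies
$gu_\xi=Bu_\xi\in\CL$, so it has an expansion \eqref{EQ:T} with
\begin{equation}\label{EQ:g}
|g_\alpha|_j\le C\jp\xi^{m_2+\delta M+\delta j},\qquad j\ge0.
\end{equation}
Multiply \eqref{EQ:T} by $u_\xi$, apply $A$, and evaluate at $x$. By
\eqref{EQ:diff}, the first sum produces the terms of \eqref{EQ:formula} with
$|\alpha|<M$. Expanding $g_\alpha u_\xi\in\CL$ in eigenfunctions and using
\eqref{EQ:diff} again, we get
\begin{equation}\label{EQ:R}
\begin{split}
u_\xi(x)R_M(x,\xi)&=\sum_{|\alpha|=M}A(q_x^\alpha g_\alpha u_\xi)(x)\\
&=\sum_{|\alpha|=M}\sum_{\eta\in\ind}u_\eta(x)\,
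\Delta_{(x)}^\alpha\sigma_A(x,\eta)\,\widehat{g_\alpha u_\xi}(\eta).
\end{split}
\end{equation}

We claim that for every $t\ge0$,
\begin{equation}\label{EQ:key}
|\widehat{g_\alpha u_\xi}(\eta)|\le
C_t\jp\xi^{m_2+\delta M}\Big(\frac{\jp\eta}{\jp\xi}\Big)^t.
\end{equation}
For $t=0$ this follows from \eqref{EQ:g} and the Cauchy--Schwarz inequality,
which also settles the case $\jp\eta\ge\jp\xi$. Let $\jp\eta\le\jp\xi$. Since
$\overline{g_\alpha}v_\eta\in\CLs$, we have
\begin{equation}\label{EQ:parts}
\lambda_\xi^k\,\widehat{g_\alpha u_\xi}(\eta)
=(\LL^ku_\xi,\overline{g_\alpha}v_\eta)_{L^2}
=\big(u_\xi,(\LL^*)^k(\overline{g_\alpha}v_\eta)\big)_{L^2}.
\end{equation}
Estimate the right side by \eqref{EQ:Leibniz}, \eqref{EQ:g} and Assumption
\ref{AS:L}, and add the bound for $t=0$. As
$\jp\xi^{mk}\le C(1+|\lambda_\xi|^k)$, we obtain
\begin{align*}
|\widehat{g_\alpha u_\xi}(\eta)|
&\le C\jp\xi^{m_2+\delta M-mk}\sum_{j=0}^{mk}
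\jp\xi^{\delta j}\jp\eta^{mk-\delta j}\\
&\le C\jp\xi^{m_2+\delta M}
\Big(\frac{\jp\eta}{\jp\xi}\Big)^{(1-\delta)mk}.
\end{align*}
Since $\delta<1$ and $k$ is arbitrary, \eqref{EQ:key} follows.

Now take $t=\rho M-m_1-\nu-s_0$, which is non-negative for large $M$. Inserting
\eqref{EQ:key}, \eqref{EQ:WZ} and the hypothesis on $\sigma_A$ into
\eqref{EQ:R}, we find
$$|R_M(x,\xi)|\le C\jp\xi^{\nu+m_2+\delta M-t}\sum_{\eta\in\ind}\jp\eta^{-s_0}
\le C\jp\xi^{m_1+m_2-(\rho-\delta)M+2\nu+s_0}.$$
For $M\ge N+(2\nu+s_0)/(\rho-\delta)$ this is bounded by the right side of
\eqref{EQ:main}. By the hypotheses on $\sigma_A$ and $\sigma_B$, so is each of
the terms with $N\le|\alpha|<M$ that make up $R_N-R_M$.
\end{proof}

\begin{rem}\label{REM:zero}
If $\delta=0$, Assumption \ref{AS:L} can be weakened to
$\|\LL_{k\beta}v_\eta\|_{L^2}\le C_k\jp\eta^{p_k}$ with arbitrary $p_k\ge0$.
Indeed, \eqref{EQ:parts} then gives
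$|\widehat{g_\alpha u_\xi}(\eta)|\le C\jp\xi^{m_2-mk}\jp\eta^{p_k}$ for all
$\eta$. Choose $k$ with $\nu-mk\le m_1-\rho N$, and then $M\ge N$ with
$\rho M\ge m_1+\nu+s_0+p_k$. By \eqref{EQ:R} we have
$|R_M|\le C\jp\xi^{\nu+m_2-mk}$, and we conclude as before. So for $\delta=0$
the formula holds for every $\LL$ in Proposition \ref{PR:torus}. For
$\delta>0$ we do not decide whether it holds for those $\LL$ in that
proposition which violate Assumption \ref{AS:L}.
\end{rem}

\section{Counterexamples}
\label{SEC:counter}

In this section we take $\LL=-i\,d/dx$ on $\Omega=(0,1)$ with periodic
conditions, so that $u_\xi=v_\xi=e^{2\pi ix\xi}$, $\xi\in\mathbb Z$. We fix a
non-zero $b\in C_c^\infty(0,1)$. Both examples satisfy all the hypotheses of
\cite[Theorem 10.10]{RT16}, with $m_1=m_2=0$ and any $0\le\delta<\rho\le1$.

\begin{example}[Assumption \ref{AS:T} cannot be deleted]
The function
$$q(x,y)=(e^{2\pi i(y-x)}-1)(e^{2\pi iy}-1)$$
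is strongly admissible, since its second factor has no zeros in $\Omega$.
Assumption \ref{AS:L} holds because $\LL_{k\beta}$ has bounded coefficients.
Let $Af$ be the constant function $f(0)$, and let $Bf=bf$. Then
$|\sigma_A|=1$, and $\Delta_{(x)}^\alpha\sigma_A=0$ for $\alpha\ge1$ by
\eqref{EQ:diff}. Each $D^{(\beta)}\sigma_B=D^{(\beta)}b$ is bounded. But
$AB=0$, so $|R_N(x,\xi)|=|b(x)|$ for all $\xi$ and all $N\ge1$, and
\eqref{EQ:main} fails.
\end{example}

\begin{example}[Assumption \ref{AS:L} cannot be deleted]
Choose a smooth $Q:\mathbb R\to\mathbb C$ which vanishes only at $0$, with
$Q(t)=t$ near $0$ and $Q(t)=1$ for $|t|\ge1$. Put
$$q(x,y)=Q(\phi(y)-\phi(x)),\qquad\phi(x)=\log\frac x{1-x}.$$
Each $q(x,\cdot)$ equals $1$ near the ends of the interval, and $q$ is strongly
admissible with $D^{(\beta)}=(x(1-x)\partial_x)^\beta$. Assumption \ref{AS:T}
holds. Indeed, the quotient of \eqref{EQ:Taylor} by $q_x^M$ is smooth and
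periodic, and it is estimated by the usual Taylor formula in the variable
$t=\phi(y)-\phi(x)$.

Take $\chi\in C_c^\infty(0,1)$ with $c=|\int\chi(t)e^{2\pi it}dt|>0$, and define
$$Af=b\int_0^1f(y)\,dy,\qquad\sigma_B(x,\xi)=\chi(x\xi).$$
The functions $\sigma_B(\cdot,\xi)\in C_c^\infty(0,1)$ have $C^k$-norms
$O(\jp\xi^k)$, so $B$ is continuous on $C^\infty(\mathbb T)$. All
$(x\partial_x)^j\sigma_B$ are bounded, hence so are all $D^{(\beta)}\sigma_B$.
For $x\in{\rm supp}\,b$ the functions $q_x^\alpha$ form a bounded subset of
$C^\infty(\mathbb T)$, so each $\Delta^\alpha_{(x)}\sigma_A$ decays rapidly in
$\xi$, uniformly in $x$. For $\xi>1/x$ all the terms on the right of
\eqref{EQ:formula} vanish, and
$$|R_N(x,\xi)|=|\sigma_{AB}(x,\xi)|=c\,|b(x)|/\xi.$$
Thus \eqref{EQ:main} fails as soon as $(\rho-\delta)N>1$.
\end{example}

\section{Conditions for a-priori estimates}
\label{SEC:apriori}

In this section we turn to the final application in \cite{RT16}. Put
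$\|f\|_s^2=\sum_\xi\jp\xi^{2s}|\widehat f(\xi)|^2$. Call a continuous linear
operator $A$ on $\CL$ \emph{$\LL$-elliptic of order $\mu$} if
$$|\Delta_{(x)}^\alpha D^{(\beta)}\sigma_A(x,\xi)|\le
C_{\alpha\beta}\jp\xi^{\mu-|\alpha|}\quad\text{for all }\alpha,\beta,$$
and if, for some $c>0$, $|\sigma_A(x,\xi)|\ge c\jp\xi^\mu$ for all $x$ and all
but finitely many $\xi$. According to \cite[Theorem 14.3]{RT16}, such
operators satisfy
\begin{equation}\label{EQ:apriori}
\|f\|_{s+\mu}\le C_{sN}\big(\|Af\|_s+\|f\|_{-N}\big),
\qquad f\in\CL,\ \ s,N\in\mathbb R.
\end{equation}
This also needs a further hypothesis. We identify it for the basic model
problems only. The argument is in the manner of Kohn and Nirenberg \cite{KN}
and needs no asymptotic expansion.

\begin{theorem}\label{TH:apriori}
Let $\LL$ have constant coefficients and satisfy \eqref{EQ:qp}, with
$u_\xi=h^xe^{2\pi ix\cdot\xi}$ and $v_\xi=h^{-x}e^{2\pi ix\cdot\xi}$ for
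$\xi\in\mathbb Z^n$. Let $q$ be given by \eqref{EQ:q}. Then \eqref{EQ:apriori}
holds for all $\LL$-elliptic operators if and only if
\begin{equation}\label{EQ:temp}
\jp{\xi\pm e_j}\le C\jp\xi,\qquad\xi\in\mathbb Z^n,\ j=1,\dots,n,
\end{equation}
where $e_1,\dots,e_n$ is the standard basis of $\mathbb Z^n$.
\end{theorem}

\begin{proof}
Here the $\Delta^\alpha_{(x)}$ are the usual forward differences in $\xi$.
Multiplication by $e^{\mp2\pi ix_j}$ is $\LL$-elliptic of order $0$. For this
operator, \eqref{EQ:apriori} with $f=u_{\xi\pm e_j}$, $s=1$ and $N=0$ gives
\eqref{EQ:temp}.

Conversely, assume \eqref{EQ:temp}. Then all differences of the polynomial
$\lambda_\xi$ are $O(\jp\xi^m)$, and Newton's interpolation formula gives
\begin{equation}\label{EQ:Peetre}
\jp\eta\le C(1+|\xi-\eta|)\jp\xi.
\end{equation}
The symbol $a=\sigma_A$ is smooth and periodic in $x$. Summing its first
differences along a shortest lattice path, we get
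$$\|a(\cdot,\xi)-a(\cdot,\eta)\|_{C^k}\le
C_k(1+|\xi-\eta|)^{1+|\mu-1|}\jp\xi^{\mu-1}.$$
For all but finitely many $\eta$ we also have
$\|1/a(\cdot,\eta)\|_{C^k}\le C_k\jp\eta^{-\mu}$. For these $\eta$, compute
$(Af/a(\cdot,\eta),v_\eta)_{L^2}$ from each of the two expansions
$Af=\sum_\xi\widehat{Af}(\xi)u_\xi=\sum_\xi\widehat f(\xi)a(\cdot,\xi)u_\xi$.
Comparing the results gives
$$\widehat f(\eta)=\sum_{\xi}\int_{\mathbb T^n}e^{2\pi iy\cdot(\xi-\eta)}\,
\frac{\widehat{Af}(\xi)-\widehat f(\xi)\big(a(y,\xi)-a(y,\eta)\big)}
{a(y,\eta)}\,dy.$$
Integrating by parts and using \eqref{EQ:Peetre}, we obtain
$$\jp\eta^{s+\mu}|\widehat f(\eta)|\le C\sum_\xi
\frac{\jp\xi^s|\widehat{Af}(\xi)|+\jp\xi^{s+\mu-1}|\widehat f(\xi)|}
{(1+|\xi-\eta|)^{n+1}}.$$
The finitely many remaining $\eta$ contribute at most $C\|f\|_{-N}$. So Young's
inequality yields
$$\|f\|_{s+\mu}\le C\big(\|Af\|_s+\|f\|_{s+\mu-1}+\|f\|_{-N}\big).$$
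The middle term is absorbed by means of
$\|f\|_{s+\mu-1}\le\varepsilon\|f\|_{s+\mu}+C_\varepsilon\|f\|_{-N}$.
\end{proof}

\begin{example}
Condition \eqref{EQ:temp} holds for elliptic $\LL$ and for the heat operator.
It fails for the self-adjoint operator
$\LL=-\partial_1^4\partial_2^2-\partial_1^2-\partial_2^2$ on $\mathbb T^2$,
since $\jp{(j,1)}\asymp j^{2/3}$ and $\jp{(j,0)}\asymp j^{1/3}$ as
$j\to\infty$. Here $|\xi|^2\le\lambda_\xi\le C|\xi|^6$, so \eqref{EQ:qp} holds
with $h_1=h_2=1$. All the standing assumptions of \cite{RT16} hold too, once
the eigenvalues are listed in increasing order. This operator is therefore a
counterexample to \cite[Theorem 14.3]{RT16}.
\end{example}

\begin{thebibliography}{9}

\bibitem{CKRT} D.~Cardona, V.~Kumar, M.~Ruzhansky and N.~Tokmagambetov,
\emph{Global functional calculus, lower/upper bounds and evolution equations on
manifolds with boundary}, arXiv:2101.02519.

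\bibitem{Fi} V.~Fischer, \emph{Intrinsic pseudo-differential calculi on any
compact Lie group}, J. Funct. Anal. \textbf{268} (2015), 3404--3477;
arXiv:1410.1444.

\bibitem{Ho} L.~H\"ormander, \emph{Pseudo-differential operators},
Comm. Pure Appl. Math. \textbf{18} (1965), 501--517.

\bibitem{KN} J.~J.~Kohn and L.~Nirenberg, \emph{An algebra of
pseudo-differential operators}, Comm. Pure Appl. Math. \textbf{18} (1965),
269--305.

\bibitem{KBZ} D.~Krej\v ci\v r\'\i k, H.~B\'\i la and M.~Znojil, \emph{Closed
formula for the metric in the Hilbert space of a $\mathcal{PT}$-symmetric
model}, J. Phys. A \textbf{39} (2006), 10143--10153.

\bibitem{RT16} M.~Ruzhansky and N.~Tokmagambetov, \emph{Nonharmonic analysis of
boundary value problems}, Int. Math. Res. Not. IMRN (2016), no.~12, 3548--3615;
arXiv:1504.00777. Statement numbers refer to the arXiv version.

\bibitem{RT17} M.~Ruzhansky and N.~Tokmagambetov, \emph{Nonharmonic analysis of
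boundary value problems without WZ condition}, Math. Model. Nat. Phenom.
\textbf{12} (2017), 115--140; arXiv:1610.02159.

\bibitem{RTu10} M.~Ruzhansky and V.~Turunen, \emph{Quantization of
pseudo-differential operators on the torus}, J. Fourier Anal. Appl. \textbf{16}
(2010), 943--982; arXiv:0805.2892.

\bibitem{RTu13} M.~Ruzhansky and V.~Turunen, \emph{Global quantization of
pseudo-differential operators on compact Lie groups, {\rm SU(2)} and 3-sphere},
arXiv:0812.3961.

\end{thebibliography}

\end{document}
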